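\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pq}{\frac{p}{q}}
\newcommand{\Npq}{N_{p/q}}
\newcommand{\Vpq}{V_{p/q}}
\newcommand{\FO}[1]{\mathtt{FO}[#1]}
\newcommand{\bin}{\mathsf{bin}}
\newcommand{\unit}{\mathsf{unit}}
\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On $p/q$-recognisable sets and addition alone}
\author{Claude}
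\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>q>1$ be coprime integers, and let $\Npq$ be the set of numbers that have a
finite expansion in base~$\pq$. Marsault proved that a subset of $(\Npq)^d$ is
recognised by a finite automaton exactly when it is first-order definable from
addition and a valuation function~$\Vpq$. We give a short, self-contained proof of
this theorem. First, a number is written with the digits $0$ and $1$ only if and only
if it is not of the form $y+y+z$ with $y\neq0$. Second, with this predicate, the runs
of an automaton are described by one linear equation per state. The proof needs
neither an order nor a formula that extracts digits. It also gives a stronger
statement: addition alone defines every recognisable set.
\end{abstract}

\maketitle

\section{Introduction}

Fix coprime integers $p$ and $q$ with $p>q>1$. Akiyama, Frougny and
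Sakarovitch~\cite{AFS08} introduced a numeration system in base $\pq$, with digits
$0,1,\ldots,p-1$. The values of its finite words form a set $\Npq$ of rational
numbers. A subset of $(\Npq)^d$ is \emph{$\pq$-recognisable} when the expansions of
its elements are accepted by a finite automaton that reads $d$ tapes synchronously.
For an integer base $b\geq2$, the corresponding sets have a well-known description.

\begin{thm}[B\"uchi--Bruy\`ere, see \cite{BHMV94}]
The $b$-recognisable subsets of $\N^d$ are those definable in $\FO{\N,+,V_b}$, where
$V_b(n)$ is the highest power of $b$ dividing $n$.
\end{thm}

Marsault~\cite[Theorem~1.2]{Mar21} carried this description over to base $\pq$, with
a function $\Vpq$ in the role of $V_b$ (Definition~\ref{d.main}). His theorem is the
equivalence of (a) and (c) below. We reprove it, and the proof adds (b).

\begin{thm}\label{t.main}
For every $d\geq1$ and $S\subseteq(\Npq)^d$, the following are equivalent.
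\begin{enumerate}
\item[(a)] $S$ is $\pq$-recognisable.
\item[(b)] $S$ is definable in $\FO{\Npq,+}$, by a formula with quantifier prefix
$\exists^*\forall^*$.
\item[(c)] $S$ is definable in $\FO{\Npq,+,\Vpq}$.
\end{enumerate}
\end{thm}

The difficulty lies in turning an automaton into a formula. The proof
in~\cite{Mar21}, the only earlier one we know, follows the route taken for integer
bases. That route uses the order of the numbers, which is not
$\pq$-recognisable~\cite{Mar21}, so a substitute has to be built. One defines in turn
the constants, the numbers written with a single repeated digit, masks, a preorder
comparing lengths, and the digit of a number at a given position. A last formula
checks a run position by position.

We replace this chain by one observation. In base $\pq$, a carry is worth $q\geq2$.
Hence a sum whose result has only the digits $0$ and $1$ involved no carry at all. It
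follows that such results are defined by a one-line formula. It also follows that a
linear equation whose two sides equal such a number holds \emph{digit by digit}. A
single equation can therefore check a state of the automaton at all positions at
once.

\medskip

Several ingredients come from earlier work. Uniqueness of expansions and the automaton
for addition are from~\cite{AFS08}. The fact that numbers with small digits have no
other expansion, even with unbounded digits (Lemma~\ref{l.carry}(b)), is known in
factorisation theory: see Chapman, Gotti and Gotti~\cite[Lemma~3.2]{CGG20}, and
Zindulka~\cite[Lemma~5.1 and Proposition~5.2]{Zin26}, who uses the same rewriting
argument as we do. Lemma~\ref{l.unit} is close to the description of the additively
irreducible elements in~\cite[Theorem~6.2]{GG18}. Coding runs by auxiliary numbers
goes back to B\"uchi~\cite{Buc60}. Jones and Matiyasevich~\cite{JM84} check all steps
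of a computation at once by multiplying by the base, and Starchak~\cite{Sta23} codes
automata in that spirit, in integer bases and with a bitwise operation as a primitive.
One unknown per transition and one conservation law per state is the usual way to
describe Parikh images~\cite{SSMH04}. For integer bases, the prefix
$\exists^*\forall^*$ was obtained by Haase and R\'o\.zycki~\cite{HR21}.

What is new, to our knowledge, is that the absence of carries is expressible with
addition alone, the resulting proof of Marsault's theorem, and the redundancy of
$\Vpq$. None of the results just cited is assumed. We use only Gauss's lemma and the
closure properties of regular languages.

\section{Preliminaries}

\subsection{Words, automata}
We write $A_p=\{0,1,\ldots,p-1\}$ and index words from the right, as in
$a_{k-1}\cdots a_1a_0$. A word over $A_p^d$ is also viewed as a $d$-tuple of words of
the same length, and $\overline0$ is the letter $(0,\ldots,0)$. Automata are finite,
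have one initial state, and read \emph{right to left}, starting with $a_0$. They
accept exactly the regular languages, since this class is closed under reversal. It
is also closed under Boolean operations, left quotients, and images and inverse images
by morphisms.

\subsection{First-order logic}
The formulas of $\FO{\Npq,+}$ are built from $+$ and $=$, with variables ranging over
$\Npq$. In $\FO{\Npq,+,\Vpq}$ the function $\Vpq$ is available too. For a fixed
$n\in\N$, the term $nx$ stands for the sum of $n$ copies of $x$, and an empty sum
stands for $0$. The symbol $0$ can be removed by putting
$\exists w\ (w+w=w\wedge\cdots)$ around the whole formula and writing $w$ for $0$.

\subsection{Rational base numeration systems}

\subsubsection{Evaluation}
Let $\beta=\pq$. The \emph{value} of a polynomial $P\in\Z[X]$ is
\[
  \val(P)=\tfrac1q\,P(\beta).
\]
The value of a word $a_{k-1}\cdots a_0$ over $A_p$ is that of $\sum_i a_iX^i$, and
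words over $A_p^d$ are evaluated componentwise. We call a polynomial \emph{reduced} if
its coefficients lie in $A_p$. Thus reduced polynomials are words up to leading zeros,
and $\Npq$ is the set of their values. Since $p$ and $q$ are coprime, Gauss's lemma
gives, for $D\in\Z[X]$,
\begin{equation}\label{eq.gauss}
  \val(D)=0\quad\iff\quad D=(p-qX)R\ \text{ for some }R\in\Z[X].
\end{equation}

\subsubsection{Representation}

\begin{lem}\label{l.carry}
Let $P\in\N[X]$.
\begin{enumerate}
\item[(a)] Exactly one reduced polynomial $\widehat P$ has the same value as $P$.
\item[(b)] If all coefficients of $\widehat P$ are less than $q$, then $P=\widehat P$.
\end{enumerate}
\end{lem}

\begin{proof}
As long as some $X^i$ has a coefficient at least $p$, perform a \emph{carry}: subtract
$pX^i$ and add $qX^{i+1}$. This preserves the value and lowers the sum of the
coefficients by $p-q$, so the process stops at a reduced polynomial. If two distinct
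reduced polynomials had the same value, then by~\eqref{eq.gauss} the lowest nonzero
coefficient of their difference would be a multiple of $p$. But it lies strictly
between $-p$ and $p$. This proves (a).

If any carry was performed, the last one left a coefficient at least $q$. This
proves (b).
\end{proof}

Hence $\Npq=\val(\N[X])$, and this set is closed under addition. For $x\in\Npq$, we
write $\rep(x)$ for the reduced polynomial of value $x$. Its coefficients are the
\emph{digits} of $x$.

\subsubsection{Recognisable sets}

\begin{defi}[\cite{Mar21}]\label{d.main}\hfill
\begin{enumerate}
\item[(a)] A set $S\subseteq(\Npq)^d$ is \emph{$\pq$-recognisable} if the language
$\val^{-1}(S)\subseteq(A_p^d)^*$ is regular.
\item[(b)] We set $\Vpq(0)=0$. For nonzero $x\in\Npq$, we set $\Vpq(x)=\beta^k$, where
$k$ is the greatest integer with $x\in\beta^k\Npq$.
\end{enumerate}
\end{defi}

For $y\in\Npq$ and $k\geq 0$, uniqueness gives $\rep(\beta^ky)=X^k\rep(y)$. So the
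integer $k$ in (b) is the position of the lowest nonzero digit of $x$, and
$\rep(\Vpq(x))=qX^k$.

\section{Characterisation of $p/q$-recognisable sets}

We now prove Theorem~\ref{t.main}. The implication (b)$\Rightarrow$(c) is trivial.
Section~\ref{s.two} introduces two formulas, which Section~\ref{s.forward} uses to
prove (a)$\Rightarrow$(b). Section~\ref{s.backward} proves (c)$\Rightarrow$(a).

\subsection{Numbers with digits $0$ and $1$ are definable}\label{s.two}

Consider the universal formulas
\begin{align*}
  \bin(x)  &:=\ \forall y\,\forall z\ \ \bigl(x=y+y+z\ \rightarrow\ y=0\bigr),\\
  \unit(x) &:=\ \forall y\,\forall z\ \ \bigl(qx\neq py\ \wedge\
                (x=y+z\ \rightarrow\ y=0\vee z=0)\bigr).
\end{align*}

\begin{lem}\label{l.bin}
The formula $\bin(x)$ holds if and only if every digit of $x$ is $0$ or $1$. In that
case, $\rep(x)$ is the only polynomial in $\N[X]$ with value $x$.
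\end{lem}

\begin{proof}
If the digit of $x$ at position $i$ is at least $2$, then $y=\val(X^i)$ and
$z=\val(\rep(x)-2X^i)$ refute $\bin(x)$.

Suppose instead that every digit of $x$ is at most $1$. Since $q>1$,
Lemma~\ref{l.carry}(b) shows that no other polynomial in $\N[X]$ has value $x$. In
particular, $x=y+y+z$ implies $\rep(x)=2\rep(y)+\rep(z)$, which forces $y=0$.
\end{proof}

\begin{lem}\label{l.unit}
The formula $\unit(x)$ holds if and only if $x=\frac1q$.
\end{lem}

\begin{proof}
The number $\frac1q=\val(1)$ is the least positive element of $\Npq$. So it is not in
$\beta\Npq$, and it is not a sum of two positive elements. Conversely, $\unit(x)$
implies $x\notin\beta\Npq$, so the digit of $x$ at position $0$ is nonzero. Then
$x=\frac1q+z$ with $z\in\Npq$, and $\unit(x)$ forces $z=0$.
\end{proof}

\subsection{Every $p/q$-recognisable set is definable}\label{s.forward}

Since $S=\val(\val^{-1}(S))$, the next statement gives (a)$\Rightarrow$(b).

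\begin{prop}\label{p.forward}
If $L\subseteq(A_p^d)^*$ is regular, then $\val(L)$ is defined by an
$\exists^*\forall^*$ formula of $\FO{\Npq,+}$.
\end{prop}

\begin{proof}
Take an automaton for $L$, with state set $Q$ and initial state $\iota$. Add a state
$\omega\notin Q$, and a transition labelled $\overline0$ from each final state to
$\omega$. The paths from $\iota$ to $\omega$ then read the words of $L$ with one more
leading $\overline0$, so the values of their labels form the set $\val(L)$.

Let $T$ be the set of all transitions, and let $(a_{t,1},\ldots,a_{t,d})$ be the label
of $t\in T$. For $s\in Q$, let $\Out(s)$ and $\In(s)$ be the sets of transitions that
leave and enter $s$. Put $\varepsilon_\iota=1$, and $\varepsilon_s=0$ for
$s\neq\iota$.

The \emph{code} of a path $t_0,t_1,\ldots,t_k$ is the family of polynomials
\[
  Y_t=\sum_{i\,:\,t_i=t}X^i\qquad(t\in T).
\]
The $j$-th component of the label of this path has value
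$\sum_{t\in T}a_{t,j}\val(Y_t)$.

\begin{claim}\label{cl.flow}
A family $(Y_t)_{t\in T}$ in $\N[X]$ is the code of a path from $\iota$ to $\omega$ if
and only if
\begin{equation}\label{eq.flow}
  \sum_{t\in\Out(s)}Y_t\ =\ \varepsilon_s+X\sum_{t\in\In(s)}Y_t
  \qquad\text{for every }s\in Q.
\end{equation}
\end{claim}

\begin{proof}[Proof of the claim]
Let $T_i$ be the multiset in which the multiplicity of $t$ is the coefficient of $X^i$
in $Y_t$. Every transition leaves a state of $Q$. So, coefficient by coefficient,
\eqref{eq.flow} says the following.
\begin{itemize}
\item $T_0$ consists of a single transition, which leaves $\iota$.
\item For all $i\geq0$ and $s\in Q$, as many members of $T_{i+1}$ leave $s$ as members
of $T_i$ enter $s$.
\end{itemize}
The code of a path from $\iota$ to $\omega$ has both properties. Conversely, they
imply by induction that $T_0,T_1,\ldots$ are singletons forming a path from $\iota$
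until $\omega$ is entered, and are empty afterwards. The path does enter $\omega$,
because the $Y_t$ have finitely many terms.
\end{proof}

Take a variable $y_t$ for each $t\in T$, and abbreviate $u_s=\sum_{t\in\Out(s)}y_t$
and $v_s=\sum_{t\in\In(s)}y_t$. We show that $\val(L)$ is defined by the formula
\begin{multline*}
  \Phi(x_1,\ldots,x_d):=\ \exists e\ \exists(y_t)_{t\in T}\quad
  \unit(e)\ \wedge\ \bigwedge_{j=1}^d\Bigl(x_j=\sum_{t\in T}a_{t,j}\,y_t\Bigr)\\
  \wedge\ \bigwedge_{s\in Q}\Bigl(\bin(u_s)\ \wedge\
  q\,u_s=q\varepsilon_s\,e+p\,v_s\Bigr),
\end{multline*}
whose prenex form has prefix $\exists^*\forall^*$. By Lemma~\ref{l.unit}, $\unit(e)$
means $e=\frac1q$. When $y_t=\val(Y_t)$ for all $t$, the last equation of $\Phi$ then
says that the two sides of~\eqref{eq.flow} have the same value, namely $u_s$.

\smallskip
Let $(x_1,\ldots,x_d)\in\val(L)$. Take the code $(Y_t)$ of a path from $\iota$ to
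$\omega$ whose label has this value, and set $e=\frac1q$ and $y_t=\val(Y_t)$. The
equations for the $x_j$ hold, and the other equations hold by Claim~\ref{cl.flow}. The
left side of~\eqref{eq.flow} has coefficients $0$ and $1$, since a path takes one
transition at each step. So $\bin(u_s)$ holds by Lemma~\ref{l.bin}, and $\Phi$ is
satisfied.

\smallskip
Conversely, let $e$ and $(y_t)$ witness $\Phi(x_1,\ldots,x_d)$, and set
$Y_t=\rep(y_t)$. For each $s\in Q$, both sides of~\eqref{eq.flow} belong to $\N[X]$
and have value $u_s$. As $\bin(u_s)$ holds, Lemma~\ref{l.bin} shows that they are the
same polynomial. By Claim~\ref{cl.flow}, $(Y_t)$ is the code of a path from $\iota$ to
$\omega$. Its label has value $(x_1,\ldots,x_d)$, which therefore lies in $\val(L)$.
\end{proof}

\subsection{Every definable set is $p/q$-recognisable}\label{s.backward}

This direction is the classical induction on formulas, as in~\cite{BHMV94,Mar21}. We
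give it in full.

\begin{prop}\label{p.backward}
Every set definable in $\FO{\Npq,+,\Vpq}$ is $\pq$-recognisable.
\end{prop}

\begin{proof}
After naming subterms by existentially quantified variables, we may assume that the
atomic formulas have the forms $x=y$, $\Vpq(x)=y$ and $x+y=z$.

By Lemma~\ref{l.carry}(a), the language of $x=y$ is $\{(a,a)\mid a\in A_p\}^*$. By the
observation after Definition~\ref{d.main}, the language of $\Vpq(x)=y$ is
\[
  (0,0)^*\ \cup\ \{(a,0)\mid a\in A_p\}^*\,\{(a,q)\mid a\in A_p,\ a\neq0\}\,(0,0)^*.
\]
For addition, consider a word with letters $(a_i,b_i,c_i)$, $0\leq i<k$, and
apply~\eqref{eq.gauss} to $D=\sum_i(a_i+b_i-c_i)X^i$, writing $R=\sum_i r_{i+1}X^i$.
The value of the word satisfies $x+y=z$ if and only if there are integers
$r_0,\ldots,r_k$ with
\[
  r_0=r_k=0\qquad\text{and}\qquad a_i+b_i-c_i=p\,r_{i+1}-q\,r_i\quad(0\leq i<k).
\]
These integers are bounded: $|r_i|\leq2p$ implies $|r_{i+1}|\leq2+2q\leq2p$. So they
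are the successive states of a finite automaton, with $0$ as initial and only final
state.

Adding, permuting or identifying variables amounts to taking an inverse image by a
letter-to-letter morphism. Connectives amount to Boolean operations, which commute
with $\val^{-1}$. It remains to treat $\exists$. Let $S\subseteq(\Npq)^{d+1}$ be
$\pq$-recognisable, and let $S'$ be its projection on the first $d$ coordinates.
Erasing the last tape of $\val^{-1}(S)$ gives a regular language $K$. A witness may be
longer than the word being read, so
\[
  \val^{-1}(S')=\{w\mid \overline0^{\,n}w\in K\text{ for some }n\geq0\}.
\]
This is a left quotient of $K$, hence regular.
\end{proof}

Theorem~\ref{t.main} follows from Propositions~\ref{p.forward} and~\ref{p.backward}.

\section{Conclusion and future work}

Theorem~\ref{t.main} applies in particular to the graph of $\Vpq$. So this function,
like the length preorder and the digit predicates of~\cite{Mar21}, is already
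definable in the monoid $(\Npq,+)$. Nothing of the kind holds in an integer base $b$:
the subsets of $\N$ definable with addition alone are ultimately periodic, and the
powers of $b$ are not. The proof locates the difference in one place. The hypothesis
$q>1$ is used only in Lemma~\ref{l.bin}, where it prevents a carry from producing the
digit $1$.

For $q>1$, the monoid $(\Npq,+)$ is isomorphic to the additive monoid generated by the
powers of $\pq$. It would be interesting to know for which irrational algebraic
numbers $\alpha$ the additive monoid generated by the powers of $\alpha$ also defines
the value set of every regular language.

\end{document}
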